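\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\toric}{\mathrm{toric}_{\sigma}}
\newcommand{\torus}{\mathrm{torus}_{\sigma}}
\newcommand{\gs}{\Gamma(\sigma)^{\mathrm{gp}}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ob}{\mathfrak{o}}
\newcommand{\obr}{\mathfrak{o}_{\mathrm{res}}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\tB}{\tilde{B}}

\title[The Kato--Usui torsor]{The Kato--Usui torsor: triviality on the whole space, near the boundary, and on the boundary}
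\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The moduli space of log Hodge structures attached to a nilpotent cone $\sigma$ is the base of a $\sigma_{\CC}$-torsor. For every period domain of pure or mixed Hodge structures with $G$-structure, and every cone which carries a nilpotent orbit, we decide whether this torsor is trivial (A) on the whole space, (B) near a stratum adjacent to that orbit, (C) on such a stratum. For Mumford--Tate domains we answer (A) for all nilpotent cones. In the mixed case we show that the hypothesis on the cone cannot be dropped.
\end{abstract}
\maketitle

\section{Introduction}
Consider a variation of Hodge structure over $(\Delta^*)^n$ with period domain $D$ and unipotent monodromies, and let $\sigma$ be the cone spanned by their logarithms. Kato and Usui \cite{KU} extend its period map over $\Delta^n$. The new target is the space $X_\sigma=\gs\backslash D_\sigma$ of nilpotent orbits, which classifies log Hodge structures. Its topology and its functions are defined through a $\sigma_\CC$-torsor
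$$\pi:E_\sigma\to X_\sigma,\qquad E_\sigma\subset\toric\times\check D .$$
Kerr and Pearlstein \cite{KP} carried the construction over to Mumford--Tate domains. Kato, Nakayama and Usui \cite{KNU} did so for the mixed period domains of a linear algebraic group $G$. In all cases $X_\sigma$ is stratified by the faces of $\sigma$, and there are three questions:
\begin{enumerate}
\item[(A)] Is $\pi$ trivial?
\item[(B)] Is $\pi$ trivial over a neighborhood of a given stratum?
\item[(C)] Is the restriction of $\pi$ to a given stratum trivial?
\end{enumerate}

Question (A) is due to Hayama \cite{H1}. He obtained triviality for Hermitian symmetric Griffiths domains, and non-triviality for one cone of mirror quintic type. His sequel \cite[Theorem 1.1]{H2} treats Griffiths domains and cones $\sigma\ne0$ carrying a nilpotent orbit. It states that $\pi$ is trivial exactly when $D$ is Hermitian symmetric. (A small correction is needed when the Hodge numbers have gaps; see Example \ref{gap}.) For a ray spanned by an endomorphism of rank one, that paper also excludes sections over certain open sets containing a family of cycles of $D$. It expresses the expectation that the results extend to Mumford--Tate domains. We know of no earlier criterion for (B) or (C).

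\subsection*{The Lie algebras attached to a stratum}
Assume that a $\sigma$-nilpotent orbit exists, and put $\mf g=\Lie G(\RR)$. Our answers use the following data (see \S4).
\begin{enumerate}
\item[{\bf Step 1.}] Choose a connected component $B_\sigma$ of the deepest stratum. For each face $\tau$ it determines an adjacent component $B_\tau$ of the $\tau$-stratum. One filtration $F$ serves as a base point for all of them.
\item[{\bf Step 2.}] The centralizer $\mf z_\tau$ of $\tau$ in $\mf g$ is bigraded by the limit mixed Hodge structure of $(\tau,F)$. Put $\mf k_\tau=\bigoplus_{p\text{ even}}\mf z_\tau^{p,-p}$. The orbit of $F$ under the corresponding group is a compact complex manifold $C_\tau$.
\item[{\bf Step 3.}] Let $\mf j_\tau$ be the Lie algebra generated by $F^0\mf g$ and $\mf k_\tau$. Let $\mf h_\tau$ be the one generated by $F^0\mf z_\tau$ and $\mf k_\tau$.
\end{enumerate}

\subsection*{Main result}
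We write $0$ for the zero face. Theorem \ref{main} gives the following for every pure or mixed period domain.
\begin{itemize}
\item The torsor is trivial if and only if $\sigma_\CC\cap\mf j_0=0$.
\item It is trivial near $B_\tau$ if and only if $\sigma_\CC\cap\mf j_\tau=0$.
\item It is trivial on $B_\tau$ if and only if $\sigma_\CC\cap\mf h_\tau=0$.
\end{itemize}
In each case the intersection is the smallest subspace of $\sigma_\CC$ to which the structure group reduces. The theorem also treats unions of strata.

For reductive $G$ we remove the hypothesis on the cone in (A). The torsor is then trivial if and only if $\sigma_\RR$ projects injectively to the classical factors of $\mf g$ (Theorem \ref{allcones}). For mixed domains the criterion fails without that hypothesis (Proposition \ref{sharp}).

For Griffiths domains we make (B) explicit in \S5.4. The three questions do have different answers. The non-trivial torsor of \cite{H1} is trivial near the entire boundary. For a nodal quintic threefold the torsor is non-trivial already on the boundary. In weight two it can be trivial on a stratum and non-trivial on every neighborhood of that stratum.

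The use of compact cycles as an obstruction comes from \cite{H1,H2}. For reductive $G$, the algebra $\mf j_0$ describes the known holomorphic reduction of a flag domain \cite{FHW,Hu}, and Lemmas \ref{stable} and \ref{homog} are essentially in \cite{KP}. We build sections on a cell attached to a limit mixed Hodge structure. Such cells in $\check D$ are used in \cite{GGR} to construct functions near a fibre of a period map at infinity. The key point here is that, after the cycles are contracted, one cell contains each $B_\tau$ entirely (Lemma \ref{cell}).

\section{Mixed Hodge structures and period domains}
We follow \cite[\S1]{KNU}. Let $G$ be a connected linear algebraic group over $\QQ$ with unipotent radical $G_u$, and put $G_\red=G/G_u$. Let $h_0:\Res_{\CC/\RR}\mathbb G_m\to G_{\red,\RR}$ be a homomorphism with the following properties:
\begin{enumerate}
\item[(D1)] Its weight cocharacter is central and rational, and the lifts of this cocharacter to $G$ have negative weights on $\Lie G_u$.
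\item[(D2)] $\Ad h_0(i)$ is a Cartan involution of the derived algebra of $\mf g_\red$.
\end{enumerate}
Every representation of $G$ then has a weight filtration $W$. We have $\mf g=W_0\mf g$ and $\mf g_\red=\mf g/W_{-1}\mf g$.

The period domain $D(G,h_0)$ is a $G(\RR)G_u(\CC)$-orbit of filtrations $F$. Each pair $(W,F)$ is a mixed Hodge structure on every representation, functorially and compatibly with tensor products. We fix a connected component $D$ of this domain. It is open in $\check D=G(\CC)F$, and it is the inverse image of the corresponding domain for $G_\red$. Reductive groups give the Mumford--Tate domains. The connected group of similitudes of a polarization gives a Griffiths domain.

Let $(M,F)$ be any real mixed Hodge structure on the representations of $G$, functorial and compatible with tensor products. We use three standard facts (see \cite[\S2]{CKS} and \cite[\S1.2]{KNU}).
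\begin{enumerate}
\item[(M1)] Deligne's bigrading $I^{p,q}$ comes from a homomorphism $\mathbb G_m^2\to G_\CC$. The \emph{grading element} $\eta\in\mf g_\CC$ acts on $I^{p,q}$ by $p$. We write $t^\eta$ for its cocharacter.
\item[(M2)] If $\xi\in\bigoplus_{p,q<0}\mf g^{p,q}$, the bigrading of $(M,e^\xi F)$ is $e^\xi I^{p,q}$.
\item[(M3)] There is a unique real $\delta\in\bigoplus_{p,q<0}\mf g^{p,q}$ such that $(M,e^{-i\delta}F)$ is \emph{split}, that is, its bigrading satisfies $\overline{I^{p,q}}=I^{q,p}$. It commutes with all real elements of $\mf g^{-1,-1}$.
\end{enumerate}
They imply
\begin{equation}\label{opp}
\bigoplus_{p<0}\mf g^{p,q}=\sum_k\overline{F^{k+1}\mf g}\cap M_k\mf g_\CC .
\end{equation}
Indeed, this is clear in the split case, and $e^{\pm i\delta}$ preserves the left side.

\section{Moduli spaces of log Hodge structures}
\subsection{Nilpotent orbits}
By a \emph{nilpotent cone} we mean a strongly convex rational polyhedral cone in $\mf g$ whose elements commute and act nilpotently on all representations. ``Interior'' will mean relative interior.

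For a nilpotent cone $\tau=\sum\RR_{\ge0}N_j$, let $\tB(\tau)$ be the set of $F\in\check D$ such that
$$\tau\subset F^{-1}\mf g,\qquad \exp\Big(\sum iy_jN_j\Big)F\in D\quad\text{for all }y_j\gg0 .$$
In the mixed case one also requires $\tau$ to be admissible for $W$ \cite[\S4.1]{KNU}. This condition does not involve $F$, and it passes to faces. The \emph{$\tau$-nilpotent orbits} are the sets $\exp(\tau_\CC)F$ with $F\in\tB(\tau)$. We use the following results \cite{CK,CKS,Ka}.
\begin{enumerate}
\item[(N1)] Let $F\in\tB(\tau)$. All interior elements of $\tau$ have the same monodromy filtration $M(\tau)$ relative to $W$. The pair $(M(\tau),F)$ is a mixed Hodge structure as in \S2, and $\tau\subset\mf g^{-1,-1}$.
\item[(N2)] For a full Griffiths domain and $\tau\subset F^{-1}\mf g$, the pair $(\tau,F)$ generates a nilpotent orbit if and only if the interior elements of $\tau$ have a common monodromy filtration $M$, and $(M,F)$ is a mixed Hodge structure polarized by each of them.
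\end{enumerate}

\subsection{The torsor}
Fix a nilpotent cone $\sigma$. Let $\Gamma$ be a subgroup of an arithmetic subgroup of $G(\QQ)$ such that the logarithms of $\Gamma(\sigma)=\Gamma\cap\exp\sigma$ generate $\sigma$. The lattice $\log\gs$ and the cone $\sigma$ define a normal affine toric variety $\toric$. Let
$$\ee:\sigma_\CC\to\torus=\sigma_\CC/\log\gs$$
be the projection onto its torus, and let $x_\tau\in\toric$ be the distinguished point of a face $\tau$.

Let $D_\sigma$ be the set of pairs $(\tau,Z)$, where $\tau$ is a face and $Z$ is a $\tau$-nilpotent orbit. Put $X_\sigma=\gs\backslash D_\sigma$ and $\check E_\sigma=\toric\times\check D$, and define
\begin{gather*}
E_\sigma=\{(\ee(a)x_\tau,F)\mid \tau\text{ a face},\ a\in\sigma_\CC,\ e^aF\in\tB(\tau)\}\subset\check E_\sigma,\\
\pi(\ee(a)x_\tau,F)=(\tau,\exp(\tau_\CC)e^aF)\in X_\sigma .
\end{gather*}
The set $E_\sigma$ has the strong topology. This is the finest topology making continuous all holomorphic maps from analytic spaces to $\check E_\sigma$ with image in $E_\sigma$. Its structure sheaf is the inverse image of $\mathcal O_{\check E_\sigma}$, and $X_\sigma$ has the quotient structure.

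\begin{thm}[{\cite[Theorem A]{KU}, \cite[\S6]{KP}, \cite[\S4]{KNU}}]
The map $\pi$ is a torsor of logarithmic manifolds for the $\sigma_\CC$-action $a\cdot(q,F)=(\ee(a)q,e^{-a}F)$.
\end{thm}

In particular $\pi$ is open with connected fibres, so inverse images of connected sets are connected.

\subsection{The obstruction space}
Let $\lambda\in\sigma_\CC^*$. A \emph{$\lambda$-function} over an open set $U\subset X_\sigma$ is an element $f\in\mathcal O(\pi^{-1}U)$ such that $f(a\cdot x)=f(x)+\lambda(a)$.

\begin{dfn}
For $S\subset X_\sigma$, consider the vector space of those $\lambda$ for which a $\lambda$-function exists over some neighborhood of $S$. Its annihilator is denoted by $\ob(S)\subset\sigma_\CC$.
\end{dfn}

A trivialization is the same as an equivariant morphism to $\sigma_\CC$. Hence $\pi$ is trivial near $S$ if and only if $\ob(S)=0$. In general, $\ob(S)$ is the smallest subspace to which the structure group reduces near $S$.

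\section{The structure of the boundary strata}
\subsection{Homogeneity}
Fix a face $\tau$ with $\tB(\tau)\neq\emptyset$. In \S\S4.1--4.2, bigradings and splitness refer to $M(\tau)$. Let $G_\tau$ be the identity component of the centralizer of $\tau$ in $G$, and let $\mf z=\mf z_\tau$ be its real Lie algebra. It is a mixed Hodge substructure of $\mf g$ by (N1). Put
$$\mf m=\mf z\cap M(\tau)_{-1},\qquad R=G_\tau(\RR)^+\exp(\mf m_\CC).$$

\begin{lem}\label{stable}
\begin{enumerate}
\item If $\hat F\in\tB(\tau)$ is split and $N$ is interior to $\tau$, then $e^{iN}\hat F\in D$.
\item The group $R$ preserves $\tB(\tau)$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $(M(\tau),\hat F)$ is split and that $\tau$ has type $(-1,-1)$. Put $s_y=y^{(\eta+\bar\eta)/2}\in G(\RR)^+$. For $m\in\exp(\mf m_\CC)$,
\begin{equation}\label{scale}
s_ye^{iyN}m\hat F=e^{iN}(s_yms_y^{-1})\hat F\longrightarrow e^{iN}\hat F\qquad(y\to\infty).
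\end{equation}
For $m=1$ the left side is constant. This proves (1).

For (2) we only have to check that $\exp(\mf m_\CC)$ preserves the positivity condition. So we may assume that $G$ is reductive. Let $D'\subset\check D$ consist of the filtrations which induce on $[\mf g,\mf g]$ a Hodge structure polarized by minus the Killing form. At these points $\mf g+F^0\mf g=\mf g_\CC$. Thus the $G(\RR)^+$-orbits in $D'$ are open, and $D$ is a component of $D'$.

Let $F\in\tB(\tau)$ and $\hat F=e^{-i\delta}F$. By (M3) we have $\delta\in\mf m$. The group $\exp(\mf m_\CC)$ commutes with $\tau$ and acts trivially on $\mathrm{gr}^{M(\tau)}$. By (N2), every $m\hat F$ therefore generates a nilpotent orbit for some component of $D'$. By \eqref{scale}, this is always the component containing $e^{iN}\hat F$. Taking $m=e^{i\delta}$ shows that it is $D$.
\end{proof}

We shall use twice the following remark. If a negatively graded Lie algebra is a sum of graded subalgebras $\mf a_1,\dots,\mf a_r$, then its unipotent group equals $\exp\mf a_1\cdots\exp\mf a_r$. This follows by induction, after dividing by the piece of lowest degree, which is central.

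\begin{lem}\label{homog}
Let $\tB$ be a connected component of $\tB(\tau)$.
\begin{enumerate}
\item We have $\mf z\subset M(\tau)_0$. The set $\tB$ is an $R$-orbit, and it is open in a $G_\tau(\CC)$-orbit.
\item Any two points of $\tB$ are related by an element of $R$ which carries one bigrading to the other.
\item The split points of $\tB$ form one $G_\tau(\RR)^+$-orbit.
\end{enumerate}
\end{lem}
\begin{proof}
By (M3), every $R$-orbit in $\tB(\tau)$ contains a split point $\hat F$. Use its bigrading, and put $F'=e^{iN}\hat F\in D$. Since $e^{\pm iN}$ acts trivially on $\mf z$,
\begin{equation}\label{inD}
\mf z^{p,q}\subset F'^p\mf g\cap\overline{F'^q\mf g}.
\end{equation}
The right side vanishes for $p+q>0$, because $\mf g=W_0\mf g$. Hence $\mf z\subset M(\tau)_0$ and $\mf z+\mf m_\CC+\hat F^0\mf z=\mf z_\CC$. So $R\hat F$ is open in $G_\tau(\CC)\hat F$.

A point of $\check D$ near $\hat F$ has the form $e^X\hat F$ with a small $X\in\bigoplus_{p<0}\mf g^{p,q}$. Suppose that it lies in $\tB(\tau)$, and let $N'\in\tau$. Then $\Ad(e^{-X})N'-N'$ lies both in $\hat F^{-1}\mf g$ and in $\bigoplus_{p\le-2}\mf g^{p,q}$, so it vanishes. Thus $X\in\mf z_\CC$. It follows that every $R$-orbit is open in $\tB(\tau)$, which proves (1).

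Put $\Lambda=\bigoplus_{p,q<0}\mf z^{p,q}$. Then $\mf m_\CC=\mf m+\Lambda+\hat F^0\mf m$, and the summands are graded by weight. By the remark, every point of $\tB$ is $ge^\xi\hat F$ with $g\in G_\tau(\RR)^+$ and $\xi\in\Lambda$. Now (M2) gives (2). If this point is split, then $e^{-\bar\xi}e^\xi\in\exp\Lambda$ preserves the bigrading. It is therefore trivial, so $\xi$ is real. This gives (3).
\end{proof}

\subsection{Compact cycles}
Write $\langle\ \rangle$ for the generated complex Lie algebra. For $F\in\tB$ define
\begin{align*}
\mf k_\tau(F)&=\bigoplus_{p\text{ even}}\mf z^{p,-p},&\mf n_\tau(F)&=\bigoplus_{p<0}\mf z^{p,q},\\
\mf h_\tau(F)&=\langle F^0\mf z,\mf k_\tau(F)\rangle,&\mf j_\tau(F)&=\langle F^0\mf g,\mf k_\tau(F)\rangle .
\end{align*}
These are algebraic Lie algebras. Indeed $\mf k_\tau(F)$ is the centralizer in $\mf z_\CC$ of the subgroup $\{(t,\pm t)\}$ of $\mathbb G_m^2$, and algebraic Lie algebras generate algebraic ones. Let $K_\tau(F)$ and $H_\tau(F)$ be the connected groups of $\mf k_\tau(F)$ and $\mf h_\tau(F)$, and put $C_\tau(F)=K_\tau(F)F$.

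The stabilizer $P$ of $F$ in $G_\tau(\CC)$ is connected, since $\exp(\mf n_\tau(F))\times P\to G_\tau(\CC)$ is an open immersion. The same argument applies in $G(\CC)$. So $P\subset H_\tau(F)$, and Lemma \ref{homog}(2) gives
\begin{equation}\label{equiv}
H_\tau(gF)=gH_\tau(F)g^{-1}\qquad\text{if }g\in G_\tau(\CC)\text{ and }gF\in\tB .
\end{equation}

Now let $F$ be split. Then $\mf z=\mf l\oplus\mf m$, where $\mf l_\CC=\bigoplus_p\mf z^{p,-p}$. Let $\theta$ act on $\mf z^{p,-p}$ by $(-1)^p$. By \eqref{inD}, $\mf l$ meets $W_{-1}\mf g$ trivially and maps onto a Hodge substructure of $(\mf g_\red,F')$, with Weil operator $\theta$. By (D2), it has an invariant symmetric form $Q$ with $Q(\theta x,x)>0$ for $x\ne0$. Hence $\mf l$ is reductive, and $\theta$ is a Cartan involution of $[\mf l,\mf l]$. The center has type $(0,0)$, because $\eta-\bar\eta\in\mf l_\CC$.

\begin{dfn}\label{classical}
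A simple ideal $\mf s$ of $\mf l$ is \emph{classical} if $\mf s_+=\bigoplus_{p>0,\ p\text{ odd}}\mf s^{p,-p}$ is non-zero and stable under $\mf s^\theta$.
\end{dfn}

If $\mf s$ is classical, it is of Hermitian type, with Harish-Chandra decomposition $\overline{\mf s_+}\oplus\mf s^\theta_\CC\oplus\mf s_+$. Otherwise
\begin{equation}\label{nc}
\mf s_\CC\subset\mf h_\tau(F).
\end{equation}
This is clear for compact $\mf s$. For non-compact $\mf s$, the $\mf s^\theta$-module $\mf h_\tau(F)\cap\mf s^{-\theta}_\CC$ strictly contains $\mf s_+$, so it meets its conjugate non-trivially. As the real module $\mf s^{-\theta}$ is irreducible, \eqref{nc} follows.

\begin{lem}\label{cycle}
For every $F\in\tB$, the set $C_\tau(F)$ is a compact connected complex submanifold of $\tB$, and
$$\tB\subset\exp(\mf n_\tau(F))\,H_\tau(F)\,F .$$
\end{lem}
\begin{proof}
By Lemma \ref{homog}(2) we may assume that $F$ is split. The connected real group of $\mf l^\theta$ is the product of a compact group and a central group fixing $F$. Its orbit through $F$ is therefore compact and lies in $\tB$. This orbit is open in $C_\tau(F)$, since $\mf l^\theta+F^0\mf k_\tau(F)=\mf k_\tau(F)$. So it equals $C_\tau(F)$.

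Let $L$ be the connected real group of $\mf l$. For a classical ideal $\mf s$, Harish-Chandra's theorem \cite[Theorem 7.129]{Kn} places its real group in the product of the complex groups of $\overline{\mf s_+}$, $\mf s^\theta_\CC$ and $\mf s_+$. Together with \eqref{nc}, this gives $L\subset\exp(\mf n_\tau(F))H_\tau(F)$. Finally $\tB=\exp(\mf m_\CC)LF$, and the normal subgroup $\exp(\mf m_\CC)$ equals $\exp(\mf m_\CC\cap\mf n_\tau(F))\exp(F^0\mf m)$.
\end{proof}

\subsection{A common cell}
Assume that $\tB(\sigma)\neq\emptyset$, and choose a component $\tB_\sigma$. Take a split point $\hat F\in\tB_\sigma$ and an interior element $N\in\log\Gamma(\sigma)$ of $\sigma$. Our base point is
$$F=e^{iN}\hat F .$$
Let $\tau$ be a face. By Lemma \ref{stable}(1), the connected set $\{e^{iN'}\hat F\mid N'\text{ interior to }\sigma\}$ lies in $\tB(\tau)$. Let $\tB_\tau$ be the component containing it. By Lemma \ref{homog}(3), this component depends only on $\tB_\sigma$. Note that $\tB_0=D$.

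Put $B_\tau=\pi(\{x_\tau\}\times\tB_\tau)$. The restriction $\pi^{-1}(B_\tau)\to B_\tau$ is a torsor of complex manifolds. We define $\obr(B_\tau)\subset\sigma_\CC$ as in \S3.3, using holomorphic $\lambda$-functions on the manifold $\pi^{-1}(B_\tau)$.

Let $\eta_\tau$ be the grading element of $(M(\tau),F)$, and put $\eta=\eta_\sigma$. Both $\eta_\tau$ and $\eta$ split $F$ and act on $\tau$ by $-1$. Hence they normalize $\mf z_{\tau,\CC}$, and
\begin{equation}\label{diff}
\eta_\tau-\eta\in F^1\mf z_\tau .
\end{equation}
Let $\mf n\subset\mf g_\CC$ be the sum of the negative eigenspaces of $\eta$.

\begin{lem}\label{cell}
For every face $\tau$ we have $\tB_\tau\subset\exp(\mf n\cap\mf z_{\tau,\CC})\,H_\tau(F)\,F$.
\end{lem}
\begin{proof}
Put $\mf n'=\mf n\cap\mf z_{\tau,\CC}$. We first obtain $\mf n'$ as a limit of algebras to which Lemma \ref{cycle} applies. The eigenvalues of $\eta$ on $F^1\mf z_\tau$ are positive. By \eqref{diff}, we can therefore solve $\eta_\tau=\Ad(u)\eta$ degree by degree, with $u\in\exp(F^1\mf z_\tau)$. Then $\mf n_\tau(F)=\Ad(u)\mf n'$, and $u_t=t^{-\eta}ut^\eta$ tends to $1$ as $t\to\infty$.

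For real $t\ge1$ put $F_t=e^{i(2t-1)N}\hat F\in\tB_\tau$. By (M2), $\eta=\Ad(e^{iN})\hat\eta$, where $\hat\eta$ is the grading element of $(M(\sigma),\hat F)$. The element $t^{-\hat\eta}$ multiplies $N$ by $t$ and fixes the conjugate of $\hat F$. Hence
$$t^{-\eta}\overline F=e^{iN}t^{-\hat\eta}e^{-2iN}\overline{\hat F}=e^{-i(2t-1)N}\overline{\hat F}=\overline{F_t}.$$
Moreover $t^{-\eta}$ preserves $W$ and rescales $\tau$, so it preserves $M(\tau)$. Thus \eqref{opp} gives
\begin{equation}\label{limit}
\mf n_\tau(F_t)=\Ad(t^{-\eta})\mf n_\tau(F)=\Ad(u_t)\mf n'.
\end{equation}

Consider the projection $\mu:G_\tau(\CC)F\to G_\tau(\CC)/H_\tau(F)$. The $\exp(\mf n')$-orbit $O$ of $\mu(F)$ is Zariski open. It is affine, being an orbit of a unipotent group. So its complement $\Theta$ is a hypersurface or is empty. By Lemma \ref{cycle} at $F_t$ and by \eqref{equiv}, the open set $\mu(\tB_\tau)$ lies in one orbit of $\exp(\mf n_\tau(F_t))$. By \eqref{limit} this orbit is $u_tO$.

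Suppose that $F'\in\tB_\tau$ and $\mu(F')\in\Theta$. Let $\phi$ be a local equation of $\Theta$ there. Near $F'$, the functions $\phi\circ u_t^{-1}\circ\mu$ have no zeros and converge uniformly to $\phi\circ\mu$. By Hurwitz's theorem, $\phi\circ\mu$ vanishes identically near $F'$. So $\tB_\tau\cap\mu^{-1}(\Theta)$ is open and closed in $\tB_\tau$. It does not contain $F$, and hence is empty.
\end{proof}

\section{Main result}
When the base point $F$ is fixed we omit it from the notation. For a non-empty set $T$ of faces, let $\mf j_T$ be generated by the $\mf j_\tau$ with $\tau\in T$.

\subsection{Construction of sections}
We keep the notation of \S4.3. Let $(G',\mf j)$ be either $(G(\CC),\mf j_T)$, or $(G_\tau(\CC),\mf h_\tau)$ with $T=\{\tau\}$.

\begin{prop}\label{exist}
Let $\lambda\in\sigma_\CC^*$ vanish on $\sigma_\CC\cap\mf j$. There are an $\exp(\sigma_\CC)$-stable Zariski open set $\Omega\subset G'F$, containing $\tB_\tau$ for all $\tau\in T$, and a regular function $z$ on $\Omega$ such that
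$$z(e^aF')=z(F')+\lambda(a)\qquad(a\in\sigma_\CC,\ F'\in\Omega).$$
\end{prop}
\begin{proof}
Let $J$ be the connected group of $\mf j$. It contains the stabilizer of $F$ in $G'$. Put $\mf n'=\mf n\cap\Lie G'$ and $\Omega=\exp(\mf n')JF$. This set is open because $\mf n'+\mf j=\Lie G'$. It is stable because $\sigma_\CC\subset\mf n'$. It contains the $\tB_\tau$ by Lemma \ref{cell}.

The algebra $\mf j$ is graded by $\eta$. In the first case this holds because $\eta\in\mf j$. In the second case $\mf j$ is stable under $\eta_\tau$, and we apply \eqref{diff}. Since $\sigma_\CC$ has degree $-1$, we can extend $\lambda$ to a linear form on $\mf n'$ which vanishes on $\mf n'\cap\mf j$ and in all degrees $\le-2$. This form kills $[\mf n',\mf n']$, so it defines a homomorphism $\chi:\exp(\mf n')\to\CC$.

Algebraic subgroups of a unipotent group are connected. Hence $\exp(\mf n')\cap J=\exp(\mf n'\cap\mf j)$, and $\chi$ vanishes on this group. Therefore $z(njF)=\chi(n)$, for $n\in\exp(\mf n')$ and $j\in J$, is well defined and has the required property.
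\end{proof}

\subsection{The obstruction from compact cycles}
In the next proposition $\sigma$ need not carry a nilpotent orbit.

\begin{prop}\label{obstruct}
Let $\rho$ be a face and $T$ a non-empty set of faces. Let $F$ belong to $\tB(\rho)$ and to $\tB(\tau)$ for all $\tau\in T$. Let $S\subset X_\sigma$ be a connected set containing
\begin{enumerate}
\item the set $\pi(\{x_\rho\}\times\exp(\sigma_\RR)F)$, which is a point if $\rho=\sigma$;
\item for each $\tau\in T$, a set $\pi(\{x_\tau\}\times g_\tau C_\tau)$, where $g_\tau\in G(\CC)$ and $g_\tau C_\tau\subset\tB(\tau)$.
\end{enumerate}
Then $\sigma_\CC\cap\mf j_T\subset\ob(S)$.
\end{prop}
\begin{proof}
Let $f$ be a $\lambda$-function over a neighborhood of $S$. At each point, $f$ is a germ of a holomorphic function on $\check E_\sigma$. For $\tau\in T$, let $\mathcal J_\tau$ be the $G(\CC)$-invariant subbundle of the tangent bundle of $\check D$ with fibre $\mf j_\tau/F^0\mf g$ at $F$. Consider the set of points of $\pi^{-1}(S)$ where the derivative of $f$ along $\mathcal J_\tau$ has zero germ. Since $\check E_\sigma$ is normal, the identity theorem shows that this set is open and closed.

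We show that it is not empty. The inclusion of the compact manifold $\{x_\tau\}\times g_\tau C_\tau$ in $E_\sigma$ is continuous. So the germs of $f$ along it come from one holomorphic function $\tilde f$ on a neighborhood in $\check E_\sigma$. For $(q,g)$ near $(x_\tau,g_\tau)$, the function $\tilde f$ is constant on $\{q\}\times gC_\tau$. Hence $(q,g)\mapsto\tilde f(q,gF)$ is killed by the left invariant vector fields on $G(\CC)$ coming from $\mf k_\tau$. It is also killed by those coming from $F^0\mf g$, and so by all of $\mf j_\tau$.

As $\pi^{-1}(S)$ is connected, the derivative along $\mathcal J_\tau$ has zero germ at all of its points. In particular, for $a\in\sigma_\RR$ the germ of $g\mapsto f(x_\rho,gF)$ at $e^a$ is killed by each $\mf j_\tau$, and hence by $\mf j_T$. Now consider
$$\psi(a)=f(x_\rho,e^aF)+\lambda(a)=f(\ee(a)x_\rho,F).$$
This function is holomorphic near $\sigma_\RR$ in $\sigma_\CC$, and it is periodic under $\log\gs$. If $b\in\sigma_\CC\cap\mf j_T$, then $\partial_b\psi=\lambda(b)$ on $\sigma_\RR$. But a derivative of a periodic function has mean value zero. Thus $\lambda(b)=0$.
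\end{proof}

For $T=\{0\}$ and $\rho=\sigma$, one cycle in $D$ and one boundary point in a connected set suffice. This contains the result on open sets in \cite[\S4.2]{H2}. For $T=\{\sigma\}$, the obstruction appears near a single compact cycle in the boundary.

\begin{thm}\label{main}
Let $D$ be any period domain as in \S2, and let $\sigma$ be a nilpotent cone carrying a nilpotent orbit. With the notation of \S4.3, the following hold for every face $\tau$.
\begin{enumerate}
\item[(A)] $\ob(X_\sigma)=\sigma_\CC\cap\mf j_0$.
\item[(B)] $\ob(B_\tau)=\sigma_\CC\cap\mf j_\tau$. If $T$ is a set of faces containing $\sigma$, then
$$\ob\Big(\bigcup_{\tau\in T}B_\tau\Big)=\sigma_\CC\cap\mf j_T .$$
\item[(C)] $\obr(B_\tau)=\sigma_\CC\cap\mf h_\tau$.
\end{enumerate}
In each case the torsor is trivial if and only if the intersection is zero.
\end{thm}
\begin{proof}
Let $\lambda$ vanish on the intersection in question, and take $\Omega$ and $z$ from Proposition \ref{exist}. Put $f(q,F')=-z(F')$. In (C), this is a $\lambda$-function on $\pi^{-1}(B_\tau)$. In (A) and (B), it is a $\lambda$-function over the set $U$ of nilpotent orbits contained in $\Omega$. This set is open, since $\pi^{-1}(U)=E_\sigma\cap(\toric\times\Omega)$, and it contains the given strata. In (A) we have $\Omega\supset D$. Every nilpotent orbit meets $D$, so $U=X_\sigma$. This proves the inclusions $\subset$.

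Proposition \ref{obstruct} with $S=B_\tau$ and $\rho=\tau$ gives $\ob(B_\tau)\supset\sigma_\CC\cap\mf j_\tau$. Since $\ob(X_\sigma)\supset\ob(B_0)$, this also finishes (A).

For a union of strata we use $\rho=\sigma$, and we need the union to be connected. The map $t\mapsto(\ee(\frac{\log t}{2\pi i}N)x_\tau,F)$ sends the punctured unit disk into $\pi^{-1}(B_\tau)$. It extends holomorphically with value $(x_\sigma,F)$ at $0$. So the closure of each $B_\tau$ meets $B_\sigma$, as required.

For (C), let $f$ be a $\lambda$-function on $\pi^{-1}(B_\tau)$. Then $f(x_\tau,\cdot)$ is holomorphic on $\tB_\tau$, and constant on $gC_\tau$ for $g\in G_\tau(\CC)$ near $1$. As before, its derivative along the invariant subbundle with fibre $\mf h_\tau/F^0\mf z_\tau$ vanishes near $F$, hence on all of $\tB_\tau$. The mean value argument for $\psi$ then shows that $\lambda$ vanishes on $\sigma_\CC\cap\mf h_\tau$.
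\end{proof}

\begin{exm}\label{point}
If $C_\tau$ is a point, then $\mf j_\tau=F^0\mf g$. This algebra meets $\sigma_\CC$ trivially, so $\pi$ is trivial near $B_\tau$. For $\tau=0$ we get global triviality for mixed Shimura data and for the domains of higher Albanese manifolds.
\end{exm}

\subsection{The case: $\sigma$ is an arbitrary cone}
Without a $\sigma$-nilpotent orbit, the cell of \S4.3 is not available. For reductive groups we replace it by the following lemma. The method, induction over a fibration by balls, is used by Miebach \cite{Mi} for cyclic groups.

\begin{lem}\label{herm}
Let $D'$ be a bounded symmetric domain with compact dual $\check D'$. Let $\mf a\subset\mf{aut}(D')$ be an abelian subalgebra of nilpotent elements. There are an $\exp(\mf a_\CC)$-stable affine open set $\Omega\subset\check D'$ containing $D'$ and an equivariant regular map $z:\Omega\to\mf a_\CC$.
\end{lem}
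\begin{proof}
We first note that, for any abelian subalgebra $\mf b$ of nilpotent elements, $\mf b_\CC$ meets the isotropy algebra $\mf k_\CC\oplus\mf p_+$ of a point of $D'$ trivially. Indeed, let $X=X_0+X_+$ lie in the intersection. Let $\zeta$ be the element acting by $0$ on $\mf k_\CC$ and by $\pm1$ on $\mf p_\pm$. For the Killing form $\kappa$,
$$0=\kappa(\zeta,[X,\overline X])=\kappa(X_+,\overline{X_+}).$$
So $X_+=0$. The real and imaginary parts of $X$ are then nilpotent elements of $\mf k$, hence zero.

We use induction on $\dim D'$, the case of a point being trivial. The algebra $\mf a$ lies in a minimal parabolic subalgebra. So it lies in the Lie algebra $\mf q$ of the normalizer of a boundary component $D_1$ whose rank is one less than that of $D'$. By \cite[III, \S\S3--4]{AMRT}:
\begin{itemize}
\item the nilradical $\mf w$ of $\mf q$ is a Heisenberg algebra of dimension $2k+1$, with $k\ge0$;
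\item $\mf q/\mf w$ is the sum of $\mf{aut}(D_1)$, a line and a compact algebra;
\item the connected normalizer is transitive on $D'$, and there is an equivariant holomorphic projection $D'\to D_1$ with fibres of dimension $k+1$.
\end{itemize}
Let $Q$ be the parabolic group of $\mf q_\CC$, and let $o\in D'$. The stabilizer of $o$ in $Q$ is an intersection of two parabolic subgroups, so it is connected. The projection therefore extends to a $Q$-equivariant morphism $\mu:Qo\to\check D_1$, which is smooth and surjective with connected fibres.

The kernel $\mf a'$ of $\mf a\to\mf{aut}(D_1)$ consists of nilpotent elements, so it lies in $\mf w$. Let $\mf b$ be maximal among the $\mf a$-stable abelian subalgebras of $\mf w$ containing $\mf a'$ and the center of $\mf w$. Let $\mf b_1$ be its image in the symplectic quotient of $\mf w$. If $\mf b_1^\perp/\mf b_1\ne0$, then $\mf a$ kills a non-zero vector there, and $\mf b$ can be enlarged. Hence $\dim\mf b=k+1$.

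Suppose that $\mf b_\CC\to\ker d\mu$ is bijective at some point. Then $\exp(\mf w_\CC)$ has an open orbit in the fibre through this point. Being normal in $Q$, it is transitive on that fibre, which is therefore affine. Orbits of unipotent groups in affine varieties are closed, so $\exp(\mf b_\CC)$ is simply transitive on the fibre.

It follows that the zero set of $\det(\mf b_\CC\to\ker d\mu)$ is $\mu^{-1}(\Theta)$, where $\Theta\subset\check D_1$ is a hypersurface or is empty. The set $\Theta$ is stable under $\exp(\mf a_\CC)$, and it misses $D_1$ by the first paragraph.

By induction we have $(\Omega_1,z_1)$ for $\mf a/\mf a'$ acting on $D_1$. Put $\Omega=\mu^{-1}(\Omega_1\setminus\Theta)$. This is a torsor under the vector group $\mf b_\CC$ over an affine variety, so it is trivial and affine. A trivialization and a linear projection $\mf b_\CC\to\mf a'_\CC$ give an $\mf a'_\CC$-equivariant map $z':\Omega\to\mf a'_\CC$. Write $\mf a=\mf a'\oplus\mf a''$, and regard $z''=z_1\circ\mu$ as a map to $\mf a''_\CC$. Then
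$$z(x)=z''(x)+z'\big(e^{-z''(x)}x\big)$$
is $\mf a_\CC$-equivariant.
\end{proof}

Let $G$ be reductive. For the zero face we have $\mf l=\mf g$. Write $\mf g=\mf g_{\rm cl}\oplus\mf g_{\rm nc}$, where $\mf g_{\rm cl}$ is the sum of the classical ideals (Definition \ref{classical}), and $\mf g_{\rm nc}$ is the sum of the center and the other simple ideals.

\begin{thm}\label{allcones}
Let $G$ be reductive and let $\sigma$ be any nilpotent cone. Then
$$\ob(X_\sigma)=\sigma_\CC\cap\mf g_{{\rm nc},\CC}.$$
In particular, $\pi$ is trivial if and only if $\sigma_\RR\to\mf g_{\rm cl}$ is injective.
\end{thm}
\begin{proof}
Take $F\in D$. By \eqref{nc}, $\mf j_0=\mf h_0$ is the sum of $\mf g_{{\rm nc},\CC}$ and the algebras $\mf s^\theta_\CC\oplus\mf s_+$ of the classical ideals. Proposition \ref{obstruct} with $S=\gs\backslash D$ and $\rho=0$ gives the inclusion $\supset$.

The variety $G(\CC)/H_0$ is the compact dual of the bounded symmetric domain $D'$ of $\mf g_{\rm cl}$. The projection $\mu:\check D\to G(\CC)/H_0$ maps $D$ onto $D'$. Apply Lemma \ref{herm} to the image $\mf a$ of $\sigma_\RR$ in $\mf g_{\rm cl}$. Then $E_\sigma\subset\toric\times\mu^{-1}(\Omega)$. If $\lambda$ factors through $\mf a_\CC$, then $-\lambda\circ z\circ\mu$ is a $\lambda$-function over $X_\sigma$.
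\end{proof}

For mixed domains, Theorem \ref{main}(A) does not extend to arbitrary cones. We show this by placing Winkelmann's free $\CC$-action on $\CC^5$ \cite{W} in a period domain.

\begin{prop}\label{sharp}
There are a period domain $D$ and an admissible nilpotent cone $\sigma$ such that $\sigma_\CC\cap\mf j_0(F)=0$ for all $F\in D$, but $\pi$ is not trivial.
\end{prop}
\begin{proof}
Give the variables $v_1,\dots,v_5$ the weights $2,4,2,4,8$, and give $\partial_j$ the weight opposite to that of $v_j$. Let $\mf u$ be the $\QQ(i)$-span of the vector fields $v^\alpha\partial_j$ of negative weight. It is a finite-dimensional nilpotent Lie algebra, and its unipotent group $\mathcal U$ acts transitively on affine $5$-space.

To a field $v^\alpha\partial_j$ of weight $w$ assign the bidegree $(p,q)=(|\alpha|-1,\,w-|\alpha|+1)$. This is a bigrading of $\mf u$. We always have $w\le-2$ and $q\le-1$. Put
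$$G=\Res_{\QQ(i)/\QQ}\mathcal U\rtimes\Res_{\QQ(i)/\QQ}\mathbb G_m,$$
where $t$ acts in bidegree $(p,q)$ by $t^p\bar t^q$, and let $h_0$ be the identity. Then $G_u(\CC)$ is the product of $\mathcal U(\CC)$ and its conjugate. At the split base point, $F^0G_u$ is the stabilizer of the origin in the first factor. Hence
$$D=\check D=\CC^5\times\overline{\mathcal U}(\CC).$$

Let $\sigma$ be spanned by $\xi$ and $i\xi$, where
$$\xi=v_1\partial_2+v_3\partial_4+(1+v_1v_4-v_2v_3)\partial_5\in\mf u .$$
This cone lies in $W_{-2}\mf g$, so it is admissible, with relative filtration $W$. The space $\sigma_\CC$ is spanned by $\xi$ on the first factor of $D$ and $\bar\xi$ on the second. Neither field has a zero. Since $G_\red$ is a torus, $\mf j_0(F)=F^0\mf g$. Thus $\sigma_\CC\cap\mf j_0(F)=0$ for all $F$.

Suppose that $\pi$ is trivial. Restrict a $\lambda$-function to $\torus\times D\subset E_\sigma$, and average it over the compact torus $\ee(\sigma_\RR)$. The result is a holomorphic function $\phi$ on $D$ with $\phi(e^{-a}F)=\phi(F)+\lambda(a)$ for real $a$, hence for all $a$. For a suitable $\lambda$, its restriction to $\CC^5\times\{1\}$ satisfies $\xi\phi=1$.

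The quadric $\{v_5=0,\ v_2v_3-v_1v_4=1\}$ is invariant under $\xi$. Its orbits are the fibres of the submersion $(v_1,v_3)$ onto $\CC^2\setminus\{0\}$. The invariant functions $g_2=v_2-v_1\phi$ and $g_4=v_4-v_3\phi$ therefore descend, and they extend to $\CC^2$ by Hartogs' theorem. They satisfy $v_3g_2-v_1g_4=1$, which is impossible at the origin.
\end{proof}

\subsection{The case: $D$ is a Griffiths domain}
Let $D$ classify polarized Hodge structures of weight $w$ on $(V,\langle\ ,\ \rangle)$. If $[\mf g,\mf g]$ is non-compact, it is either simple or $\mf{so}(2,2)$, and in the latter case both ideals are classical. So Theorem \ref{allcones} says that, for $\sigma\ne0$, the torsor is trivial if and only if $\mf g_{\rm cl}\ne0$.

\begin{exm}\label{gap}
Take $w=5$ and Hodge numbers $(1,0,1,1,0,1)$. Then $\mf s_+=\mathrm{Sym}^2F^3$ is stable under $\mf s^\theta_\CC=\mf{gl}(F^3)$, so every torsor is trivial. Non-zero cones with nilpotent orbits exist: add a constant Hodge structure to a Tate twist of a degenerating elliptic curve. However, the isotropy group $U(1)\times U(1)$ is not maximal compact. Thus ``Hermitian symmetric'' in \cite[Theorem 1.1]{H2} should be read as ``fibred holomorphically over a Hermitian symmetric domain''. Here the fibration is $F\mapsto F^3$.
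\end{exm}

We return to the setting of \S4.3. Call the spaces $F^pV$ the \emph{steps} of $F$. If $w$ is even and some $F^pV$ has dimension $\frac12\dim V-1$, we also count as steps the two maximal isotropic subspaces containing it. Every parabolic subalgebra containing $F^0\mf g$ is the stabilizer of a set of steps. Theorem \ref{main} therefore becomes
\begin{equation}\label{steps}
\ob(B_\tau)=\{a\in\sigma_\CC\mid a\text{ preserves every $\mf k_\tau$-stable step of }F\}.
\end{equation}

\begin{cor}\label{low}
Assume that $w\le3$ and that $h^{p,q}=0$ unless $p,q\ge0$. Then $\ob(B_\tau)=0$ if $C_\tau$ is a point, and $\ob(B_\tau)=\sigma_\CC$ otherwise. For $w=2$, the first case occurs exactly when the limit mixed Hodge structures on $B_\tau$ have $\dim I^{2,0}\le1$.
\end{cor}
\begin{proof}
The first case is Example \ref{point}. Otherwise there is a non-zero $X\in\mf z_\tau^{-2,2}$. If $w=2$, then $XF^2\not\subset F^1$. If $w=3$, the inclusions $XF^3\subset F^2$ and $XF^2\subset F^1$ are equivalent by duality, so both fail. In either case $X$ preserves no step other than $0$ and $V_\CC$, and \eqref{steps} applies.

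For $w=2$ we have $\mf g^{-2,2}\cong\bigwedge^2I^{0,2}$. This space commutes with $\tau$, because $\mf g^{-3,1}=0$.
\end{proof}

Now let $w$ be arbitrary and $\sigma=\RR_{\ge0}N$. At the split point $\hat F$ put
$$P_k^a=I^{a,w+k-a}\cap\ker N^{k+1},\qquad P_k=\bigoplus_aP_k^a\qquad(k\ge0).$$
The two \emph{halves} of $P_k$ are the sums over even $a$ and over odd $a$. Call a half \emph{mobile} if at least two values of $a$ occur in it and, when $w+k$ is even, its dimension is not $2$. Write $a_-<a_+$ for the extreme values of $a$ in a mobile half.

\begin{cor}\label{ray}
If $w$ is even, assume that no $F^pV$ has dimension $\frac12\dim V-1$. Then $\pi$ is trivial near $B_\sigma$ if and only if
$$\bigcup_{P_k^a\ne0}(a-k,\,a]\ \not\subset\ \bigcup_k\ \bigcup_{\text{mobile halves of }P_k}(a_--k,\,a_+].$$
\end{cor}
\begin{proof}
Conjugating by $e^{iN}$, we may use $\hat F$ in \eqref{steps}. Up to scalars, $\mf l_\CC$ is the sum of the algebras $\mf{aut}(P_k,\langle\cdot,N^k\cdot\rangle)$, and $\mf k_\sigma$ is the part preserving all halves. It acts on a half through $\mf{gl}$ if $w+k$ is odd, and through $\mf{so}$ if $w+k$ is even. Thus mobile halves are irreducible, while in the other halves each $P_k^a$ is stable. Now
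$$\hat F^pV=\bigoplus_k\bigoplus_{j=0}^k\bigoplus_{a\ge p+j}N^jP_k^a .$$
This space fails to be $\mf k_\sigma$-stable exactly when $a_--k<p\le a_+$ for some mobile half. It fails to be $N$-stable exactly when $a-k<p\le a$ for some $P_k^a\ne0$.
\end{proof}

\begin{exm}
Let the Hodge numbers be $(1,n,n,1)$ with $w=3$, and let $N$ have rank one. Then $P_1$ has type $(2,2)$, and $P_0$ has Hodge numbers $(1,n-1,n-1,1)$. The torsor is globally non-trivial by Corollary \ref{low} with $\tau=0$.

The case $n=1$ is the example of \cite{H1}. There $e_1,\dots,e_4$ is a symplectic basis with $\langle e_1,e_2\rangle=0$, and $N$ sends $e_3$ to $e_1$ and kills the other basis vectors. For every $F'\in\tB(\sigma)$, the line $F'^2\mathrm{gr}^M_3$ is not real and $e_1\notin F'^2$. So $\tB(\sigma)$ lies in the $\exp(\sigma_\CC)$-stable open set
$$\Omega=\{F'\in\check D\mid F'^2\cap(\CC e_1+\CC e_2)=0\}.$$
On $\Omega$, the space $F'^2$ contains a unique vector $e_3+ze_1+z'e_2$, and $z(e^{aN}F')=z(F')+a$. Thus $\pi$ is trivial near the entire boundary.

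Let $n\ge2$, for instance $n=101$ for a quintic threefold with one node. The proof of Corollary \ref{low}, applied to $P_0$, shows that $\mf{sp}(P_0)\subset\mf h_\sigma$. The weight $-1$ part of $\mf z_{\sigma,\CC}$ is the irreducible module $P_0$. It meets $F^0$, so it lies in $\mf h_\sigma$. Its brackets span $\CC N$. Hence $N\in\mf h_\sigma$, and the restriction of $\pi$ to $B_\sigma$ is non-trivial.
\end{exm}

\begin{exm}
Let the Hodge numbers be $(3,b,3)$ with $w=2$ and $b\ge1$. Take $N$ with $\dim P_2=1$ and $P_1=0$. Then $\dim I^{2,0}=2$, so $\pi$ is non-trivial on every neighborhood of $B_\sigma$. On the other hand, $\mf z_{\sigma,\CC}$ is the direct sum of the bigraded ideals $\CC\,\mathrm{id}\oplus(\mf{so}(P_0)\ltimes P_0)$ and $\CC N$. The first contains $\mf h_\sigma$. So $\pi$ is trivial on $B_\sigma$.
\end{exm}

\end{document}
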